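\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Moments of $\beta$-ensembles and hypergeometric OP's]{Moments of $\beta$-ensembles and\\ hypergeometric orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunden, Mezzadri, O'Connell and Simm proved that the complex moments of the Gaussian, Laguerre and Jacobi unitary ensembles are, up to Gamma factors, Meixner--Pollaczek, continuous dual Hahn and Wilson polynomials in the order of the moment. We extend their theorem to every rational Dyson index. For $\beta=2p/q$ and every size $n\geq q$, a combination of $2pq-1$ consecutive moments is a Gamma factor times one of these polynomials, with explicit parameters. It therefore has a functional equation, and its nontrivial zeros lie on a critical line. For irrational $\beta$ and $n\ge2$, no finite combination of Gaussian moments has this form. For all $\beta>0$, the same polynomials give the Mellin transform of the second moment of the characteristic polynomial.
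\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the moments $\E\Tr X_n^k$ of the classical $\beta$-ensembles as functions of a complex order $k$. For $\beta=2$, Cunden, Mezzadri, O'Connell and Simm \cite[Theorem 4.1]{CMOS} identified them with orthogonal polynomials (OP's) of the Askey scheme. As a result, the averaged spectral zeta function $\E\Tr X_n^{-s}$ has a functional equation and satisfies a Riemann hypothesis. For $\beta=1,4$ single moments lose these properties, but combinations of three consecutive moments recover them \cite[Section 8]{CMOS}.

We show that these are the first cases of a general rule: \emph{for every rational $\beta$, a combination of consecutive moments, of length independent of $n$, is a hypergeometric orthogonal polynomial in $k$ up to a Gamma factor.} For example, take the Gaussian ensemble with $\beta=2/3$, and put $Q_k=\E\Tr|X_n|^{2k}$ and $\nu=n-1$. Our construction gives, for $n\geq3$,
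\begin{multline}\label{eq:example}
Q_{k+2}-8\nu Q_{k+1}+(16\nu^2-45k^2-63k-27)Q_k+90\nu k(2k-1)Q_{k-1}\\
+81k(k-1)(2k-1)(2k-3)Q_{k-2}\\
=10\,n(n-1)(n-2)\,(2k-1)!!\;{}_2F_1(3-n,-k;4;2).
\end{multline}
The last factor is a Meixner--Pollaczek polynomial with zeros on $\re k=-2$.

\subsection{Earlier work}
The theorem of \cite{CMOS} has been carried to other models with $\beta=2$. These include the Cauchy ensemble \cite{ABGS}, the symmetric Jacobi ensemble \cite{FR}, discrete ensembles \cite{CCO} and JUE correlators \cite{GGR}. Forrester and Rahman remark in \cite{FR} that the critical line does not carry over to other values of $\beta$. The combinations for $\beta=1,4$ in \cite{CMOS} come from recursions, such as those of Ledoux \cite{Ledoux}, which couple these ensembles to the unitary one.

Beyond Dyson's three values, Rahman and Forrester \cite{RF} showed that the density satisfies a linear differential equation when $\beta$ or $4/\beta$ is even. They worked out the Gaussian moment recursions for $\beta=6$ and $\beta=2/3$. Integer moments at the hard edge are studied for general $\beta$ in \cite{MS}. We know of no earlier identification of moments with Askey polynomials for $\beta\notin\{1,2,4\}$.

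\subsection{Fusion of eigenvalues}
Let $\beta=2p/q$. The proof constructs two differential operators whose order and degree do not depend on $n$. The first fuses $q$ eigenvalues into one, and turns the one-point density into the average of $\det(x-X)^{2p}$. This average solves the same equation as a $2p$-fold Selberg-type integral. The second operator fuses those $2p$ variables into two groups of $p$. The result solves a third order equation, whose Mellin transform is the difference equation of the Wilson polynomials.

Several ingredients are known. The integrations by parts go back to Aomoto \cite{Aomoto}. The system \eqref{eq:V} is Forrester's \cite{Fo93,FRains}, and its link with characteristic polynomials is the duality of Kaneko \cite{Kaneko}; see also \cite{RF}. The third order equation is that of Dotsenko and Fateev \cite{DF}. Balanced ${}_4F_3$ series were found in its solutions in \cite{Ebisu}, and a related third order equation governs the moments of a trapped Fermi gas \cite{Fermi}. At half-integer coupling, Forrester and Rains \cite{FRains} found a symmetric power as a quotient of the monodromy, which is the mechanism behind the case $p=2$ of our second step. Both fusions were suggested by Virasoro singular vectors \cite{MY} and the triplet algebras of \cite{FGST}, but the proofs use no conformal field theory.

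\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:results} states the results.
\item Section~\ref{sec:loop} derives the loop equations.
\item Section~\ref{sec:second} treats the second moment of the characteristic polynomial.
\item Sections~\ref{sec:fusion1} and~\ref{sec:fusion2} carry out the two fusions and prove the main theorem.
\item Section~\ref{sec:irr} deals with irrational $\beta$.
\end{itemize}

\section{Notation and definitions}\label{sec:def}

\subsection{Classical $\beta$-ensembles}
The classical weights satisfy $\sigma w'=\tau w$ on an interval $I$:
\[
\begin{array}{lcccc}
 & I & w & \sigma & \tau\\ \hline
\text{Gaussian} & \R & e^{-x^2/2} & 1 & -x\\
\text{Laguerre} & (0,\infty) & x^{\alpha}e^{-x} & x & \alpha-x\\
\text{Jacobi} & (0,1) & x^{\alpha_2}(1-x)^{\alpha_1} & x(1-x) & \alpha_2(1-x)-\alpha_1x
\end{array}
\]
Throughout, $\alpha,\alpha_1,\alpha_2\geq0$. We put $\kappa=-\sigma''/2$ and $\gamma=-\tau'$, and we write $\theta=\beta/2$. As in \cite{CMOS}, the eigenvalues of $X_n$ have joint density proportional to
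\[
|\Delta(x)|^{\beta}\prod_{i=1}^nw_\beta(x_i),\qquad w_\beta=(\sigma w)^{\theta}/\sigma,\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
\]
The one-point density is $\rho_n$. The moments are
\[
Q_k=\E\Tr|X_n|^{2k},\qquad Q_k=\E\Tr X_n^k,\qquad Q_k=\E\Tr(X_n^k-X_n^{k+1})
\]
in the Gaussian, Laguerre and Jacobi cases respectively. We also set
\[
Z_{N,m}(x)=\E\det(x-X_N)^m,
\]
a monic polynomial of degree $mN$.

Let $\delta=\sigma\,d/dx$, and let $\fD_d$ be the span of the operators $x^i\delta^j$ with $i+j\leq d$. Then $\fD_d\fD_{d'}\subset\fD_{d+d'}$. Conjugation by $\sigma^aw^b$ adds a linear polynomial to $\delta$, so it preserves $\fD_d$.

\subsection{Hypergeometric orthogonal polynomials}
We write $P_N^{(\lambda)}$, $S_N$ and $W_N$ for the Meixner--Pollaczek, continuous dual Hahn and Wilson polynomials \cite[Sections 9.7, 9.3, 9.1]{KLS}. For an integer $N\ge0$ and a real $\epsilon>0$, put $\Lambda=\alpha_1+\alpha_2+2N+1+\epsilon$. Define a Gamma factor $G_{N,\epsilon}(k)$ and a polynomial $f_{N,\epsilon}(k)$ in the three cases by
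\begin{equation}\label{eq:Gf}
\begin{array}{lll}
G_{N,\epsilon}(k) & f_{N,\epsilon}(k) & it\\ \hline
2^k\,\Gamma(k+\tfrac12) & P_N^{((1+\epsilon)/2)}(t;\pi/2) & k+\tfrac{1+\epsilon}2\\[3pt]
\Gamma(k+\alpha+1) & S_N(t^2;\epsilon+\tfrac12,\tfrac12,\alpha+\tfrac12) & k+\tfrac12\\[3pt]
\dfrac{\Gamma(k+\alpha_2+1)}{\Gamma(k+\Lambda+1)} & W_N(t^2;\epsilon+\tfrac12,\tfrac12,\alpha_2+\tfrac12,\tfrac12-\Lambda) & k+\tfrac12
\end{array}
\end{equation}

\subsection{Selberg integrals}
We use two evaluations from \cite[Section 1]{FW}. The first is Selberg's:
\begin{equation}\label{eq:Sel}
\begin{split}
\Sel_r(A,B;\vartheta)&=\int_{[0,1]^r}|\Delta(y)|^{2\vartheta}\prod_i y_i^{A-1}(1-y_i)^{B-1}dy\\
&=\prod_{j=0}^{r-1}\frac{\Gamma(A+j\vartheta)\Gamma(B+j\vartheta)\Gamma(1+(j+1)\vartheta)}{\Gamma(A+B+(r+j-1)\vartheta)\Gamma(1+\vartheta)}.
\end{split}
\end{equation}
It converges when $A,B>0$ and $\vartheta>-\min\{1/r,A/(r-1),B/(r-1)\}$. The second is its Cauchy form:
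\begin{multline}\label{eq:Cauchy}
\int_{\R^r}\frac{|\Delta(u)|^{2\vartheta}\,du}{\prod_j(1+iu_j)^{A}(1-iu_j)^{B}}\\
=\frac{(2\pi)^r}{2^{r(A+B-1-(r-1)\vartheta)}}\prod_{j=0}^{r-1}\frac{\Gamma(A+B-1-(r+j-1)\vartheta)\Gamma(1+(j+1)\vartheta)}{\Gamma(A-j\vartheta)\Gamma(B-j\vartheta)\Gamma(1+\vartheta)}.
\end{multline}

\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $\beta=2p/q$ with $p,q$ coprime positive integers, and let $n\geq q$. Put
\[
\ell=pq,\qquad N=pn-\tfrac12(pq-p+q+1).
\]
In each classical ensemble there are polynomials $c_j(k)$ of degree at most $2\ell-2$ such that, for large $\re k$,
\begin{equation}\label{eq:main}
\sum_{j=1-\ell}^{\ell-1}c_j(k)\,Q_{k+j}=p^{-(1-\kappa)k}\,G_{N,\ell}(k)\,f_{N,\ell}(k).
\end{equation}
On the right, the parameters $\alpha,\alpha_1,\alpha_2$ in \eqref{eq:Gf} and in $\Lambda$ are replaced by $p\alpha,p\alpha_1,p\alpha_2$.

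In the Laguerre and Jacobi cases, $f_{N,\ell}$ is invariant under $k\to-1-k$, and its $2N$ zeros are simple and lie on $\re k=-1/2$. In the Gaussian case, it is multiplied by $(-1)^N$ under $k\to-1-\ell-k$, and its $N$ zeros are simple and lie on $\re k=-(1+\ell)/2$.
\end{theorem}
\begin{proof}
See Sections~\ref{sec:second}--\ref{sec:fusion2}, and Section~\ref{sub:end} for the conclusion.
\end{proof}

The first cases are as follows.
\[
\begin{array}{c|ccccccc}
\beta & 2 & 1 & 4 & 2/3 & 6 & 4/3 & 3\\ \hline
\text{number of moments} & 1 & 3 & 3 & 5 & 5 & 11 & 11\\
N & n-1 & n-2 & 2n-1 & n-3 & 3n-1 & 2n-4 & 3n-3
\end{array}
\]
For $\beta=2$ the sum has one term with a constant coefficient, and we recover \cite[Theorem 4.1]{CMOS}. For $\beta=1,4$ the polynomials are those of \cite[Section 8]{CMOS}.

\begin{rmk}
The $c_j$ depend on $n$ and on the parameters of the weight. Their number and degrees are bounded in terms of $\beta$ alone, while the degree of $f_{N,\ell}$ grows with $n$. The proof produces them by finite recursions; we do not have a closed formula for them.
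\end{rmk}

For $\beta=2$ the density $\rho_n$ is proportional to $wZ_{n-1,2}$. In this form the theorem of \cite{CMOS} extends to all real $\beta>0$.

\begin{theorem}\label{thm:second}
Let $\beta>0$, $\epsilon=2/\beta$ and $N\ge0$. Let $\psi_k(x)$ be $|x|^{2k}$, $x^k$ or $x^k(1-x)^\epsilon$ in the Gaussian, Laguerre or Jacobi case. Then, for $\re k>-1/2$,
\[
\int_I\psi_k(x)\,w(x)\,\E\det(x-X_N)^2\,dx=C\,G_{N,\epsilon}(k)f_{N,\epsilon}(k),
\]
where $C\neq0$ does not depend on $k$. The polynomial $f_{N,\epsilon}$ has the symmetry and the zeros described in Theorem~\ref{thm:main}, with $\epsilon$ in place of $\ell$.
\end{theorem}

For the moments themselves, rationality cannot be dropped. We prove this for the Gaussian ensemble only.

\begin{theorem}\label{thm:irr}
Consider the Gaussian ensemble with $\beta$ irrational and $n\geq2$. Suppose that a finite sum $\sum_jc_j(k)Q_{k+j}$ with polynomial coefficients equals $a^k\Gamma(k+b)f(k)$ for large $\re k$, where $a>0$, $b\in\C$ and $f$ is a polynomial. Then $f=0$.
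\end{theorem}

\section{Loop equations}\label{sec:loop}

\subsection{Selberg-type integrals}
In this subsection $\sigma$ is any polynomial of degree at most two, and $\kappa=-\sigma''/2$. Let $\omega$ be a weight with $\sigma\omega'=\eta\omega$, where $\deg\eta\le1$, such that $\sigma\omega$ vanishes at the finite ends of its support and decays rapidly at the infinite ones. For $M$ variables $y_i$, put $u_i=x-y_i$ and
\begin{equation}\label{eq:bracket}
\langle f\rangle=\int f\;|\Delta(y)|^{2\vartheta}\prod_{i=1}^M|u_i|^{\mu}\omega(y_i)\,dy .
\end{equation}
Write $\partial_i=\partial/\partial y_i$ and $\partial_{ij}G=(G-G|_{y_i\leftrightarrow y_j})/(y_i-y_j)$. For $\vartheta>0$ and large $\mu$, integration by parts and symmetrisation give
\begin{equation}\label{eq:ibp}
\Big\langle\partial_1G+\Big(\frac{\omega'(y_1)}{\omega(y_1)}-\frac{\mu}{u_1}\Big)G+\vartheta\sum_{j\neq1}\partial_{1j}G\Big\rangle=0
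\end{equation}
whenever there are no boundary terms. The identities below extend analytically in $(\vartheta,\mu)$ as far as the integrals converge, with $x$-derivatives taken in the sense of distributions.

The \emph{type} of $\nu\in\Z^M$ is the pair $(s,r)$, where $s$ is its largest entry and $r$ is the multiplicity of that entry. Types are ordered lexicographically. We write $|\nu|=\sum\nu_i$ and $u^\nu=\prod u_i^{\nu_i}$. Polynomials without an argument are evaluated at $x$.

\begin{lem}\label{lem:loop}
\begin{enumerate}
\item[i)] The functions $K_r=\sigma^r\langle(u_1\cdots u_r)^{-1}\rangle$, $0\le r\le M$, satisfy
\begin{multline}\label{eq:tower}
\delta K_r=(M-r)(\mu+\vartheta r)K_{r+1}+r\big[\eta+(\mu+1+\vartheta(r-1))\sigma'\big]K_r\\
+r\big[\kappa(\mu+1+\vartheta(M+r-2))-\eta'\big]\sigma K_{r-1}.
\end{multline}
\item[ii)] If $\nu$ has nonnegative entries and type $(s,r)$ with $s\geq2$, then
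\[
\big(\mu-s+1+\vartheta(r-1)\big)\,\sigma^{|\nu|}\langle u^{-\nu}\rangle=\sum_{\nu'}b_{\nu'}(x)\,\sigma^{|\nu'|}\langle u^{-\nu'}\rangle ,
\]
where the $\nu'$ have nonnegative entries and smaller type, and $\deg b_{\nu'}\leq|\nu|-|\nu'|$.
\item[iii)] If $\nu$ has entries $\geq-1$ and type $(s,r)$ with $s\geq1$, then
\[
\big(\kappa(\mu+s+1+\vartheta(2M-r-1))-\eta'\big)\langle u^{\nu}\rangle=\sum_{\nu'}b_{\nu'}(x)\langle u^{\nu'}\rangle ,
\]
where the $\nu'$ have entries $\geq-1$ and smaller type.
\end{enumerate}
The $b_{\nu'}$ are polynomials in $x,\vartheta,\mu$ and the coefficients of $\sigma$ and $\eta$.
\end{lem}
\begin{proof}
Take $G=\sigma(y_1)f$ in \eqref{eq:ibp}. Expand $\sigma(y_1)=\sigma-\sigma'u_1-\kappa u_1^2$ and $\eta(y_1)=\eta-\eta'u_1$, and use
\begin{equation}\label{eq:dd}
\partial_{1j}(u_1^au_j^b)=-\partial_{1j}(u_1^bu_j^a)=-\sum_{i=b}^{a-1}u_1^iu_j^{a+b-1-i}\qquad(a\geq b).
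\end{equation}
For i), the choice $f=(u_1\cdots u_r)^{-1}$ gives
\begin{multline*}
(\mu-1)\sigma\langle f/u_1\rangle=\vartheta(M-r)\sigma\langle f/u_{r+1}\rangle+\big[\eta+(\mu+\vartheta(r-1))\sigma'\big]\langle f\rangle\\
+\big[\kappa(\mu+1+\vartheta(M+r-2))-\eta'\big]\langle fu_1\rangle .
\end{multline*}
Insert this in $\partial_x\langle f\rangle=r(\mu-1)\langle f/u_1\rangle+(M-r)\mu\langle f/u_{r+1}\rangle$.

For ii), assume $\nu_1=s$ and take $f=u_1u^{-\nu}$. The monomial $\sigma u^{-\nu}$ occurs with coefficient $s-1-\mu$ from the first two terms of \eqref{eq:ibp}, and with coefficient $-\vartheta$ for each $j\ne1$ with $\nu_j=s$. By \eqref{eq:dd}, all other monomials have smaller type. Those with $|\nu'|=|\nu|$, $|\nu|-1$ and $|\nu|-2$ have as coefficient a multiple of $\sigma$, a linear polynomial and a constant, respectively. Now multiply by $\sigma^{|\nu|-1}$.

For iii), assume $\nu_1=s$ and take $f=u^\nu/u_1$. The first two terms contribute $\kappa(\mu+s+1)-\eta'$ to the coefficient of $u^\nu$. Each $j\neq1$ contributes $\kappa\vartheta$ if $\nu_j=s$, and $2\kappa\vartheta$ otherwise. Again all other monomials have smaller type.
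\end{proof}

\subsection{Moments of the characteristic polynomial}
For an integer $m\geq1$ and parameters $\epsilon,N$, consider the system, for $0\le r\le m$,
\begin{multline}\label{eq:V}
\delta K_r=(m-r)K_{r+1}-r\big[\tau+\epsilon(m-r)\sigma'\big]K_r\\
-r\big(N+\epsilon(r-1)\big)\big[\gamma+\kappa(N+1+\epsilon(m-r))\big]\sigma K_{r-1}.
\end{multline}
Eliminating $K_1,\dots,K_m$ gives an equation $\LL_m(\epsilon,\tau,N)K_0=0$, where the operator $\LL_m\in\fD_{m+1}$ has leading term $\delta^{m+1}$.

\begin{lem}\label{lem:V}
The operator $\LL_m(\epsilon,\tau,N)$ annihilates:
\begin{enumerate}
\item[i)] the integral $\langle1\rangle$ with $M=m$, $\vartheta=\epsilon$, $\mu=N>0$ and
\begin{equation}\label{eq:eta}
\eta=-\tau-\big(N+1+\epsilon(m-1)\big)\sigma';
\end{equation}
\item[ii)] the polynomial $Z_{N,m}$ of the ensemble with $\beta=2/\epsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
For i), multiply $K_r$ in \eqref{eq:tower} by $\prod_{j<r}(N+\epsilon j)$.

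For ii), let $x\notin\R$, let $z$ be close to $x$, and put
\[
\Psi=\prod_{i=1}^N(x-x_i)^{m+\theta}(z-x_i)^{-\theta},\qquad b_i=\tau(x_i)+\sigma'(x_i)+\sum_{j\neq i}\frac{2\sigma(x_i)}{x_i-x_j}.
\]
Integration by parts gives $\E\sum_i(\sigma(x_i)\partial_{x_i}+\theta b_i)\frac{\Psi}{z-x_i}=0$. With $T_j=\sum_i(z-x_i)^{-j}$, we have the partial fraction identities
\begin{align*}
\sum_i\frac{b_i}{z-x_i}&=\sigma(z)(T_1^2-T_2)+(\tau+\sigma')(z)T_1+N\big(\gamma+\kappa(N+1)\big),\\
\sum_i\frac{\sigma(x_i)}{(z-x_i)^2}&=\sigma(z)T_2-\sigma'(z)T_1-\kappa N,\\
\frac{\sigma(x_i)}{(z-x_i)(x-x_i)}&=\frac1{z-x}\Big(\frac{\sigma(x)}{x-x_i}-\frac{\sigma(z)}{z-x_i}\Big)-\kappa .
\end{align*}
Hence $F=\E\Psi$ satisfies
\begin{multline*}
\sigma(z)F_{zz}+(\sigma'-\theta\tau)(z)F_z+\theta N\big[\theta\gamma+\kappa(\theta(N+1)+m-1)\big]F\\
=\frac{\theta\sigma(x)F_x+(m+\theta)\sigma(z)F_z}{z-x}.
\end{multline*}
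Expanding in powers of $z-x$ shows that $K_r=(-\epsilon\sigma)^r\,\partial_z^rF|_{z=x}$ solves \eqref{eq:V}. Finally, $K_0=Z_{N,m}$.
\end{proof}

\section{Second moment of the characteristic polynomial}\label{sec:second}

For $m=2$, elimination in \eqref{eq:V} gives
\[
\LL_2=(\delta+2\tau)\big[(\delta+\tau+\epsilon\sigma')\delta+2N(\gamma+\kappa(N+1+\epsilon))\sigma\big]+2(N+\epsilon)(\gamma+\kappa(N+1))\sigma\delta .
\]

\begin{lem}\label{lem:unique}
In each classical case, the polynomial solutions of $\LL_2Z=0$ are the multiples of $Z_{N,2}$.
\end{lem}
\begin{proof}
The leading term of $\LL_2x^j$ is $2(j-2N)x^{j+1}$, $2(j-2N)x^{j+2}$ or
\[
-(j-2N)(j+\gamma+1)(j+2\gamma+2N+2+2\epsilon)x^{j+3},
\]
respectively. So every nonzero polynomial solution has degree $2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Put $y=wZ_{N,2}$ and $E=(2N+1+\epsilon)\gamma+2\kappa N(N+1+\epsilon)$. Replacing $\delta$ by $\delta-\tau$ in $\LL_2$ gives
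\[
(\delta+\epsilon\sigma')(\delta^2-\tau^2)y+\sigma\big[E(2\delta+\sigma')-(2\epsilon+1)\gamma\tau\big]y=0 .
\]
Multiply by $\psi/\sigma$ and integrate over the positive part of $I$. Take $\psi=x^{2k+1}$ in the Gaussian case and $\psi=\psi_k$ otherwise, with $\re k$ large. There are no boundary terms, so
\[
\int\frac{y}{\sigma}\Big\{(\delta^2-\tau^2)(\delta-\epsilon\sigma')\psi+\sigma\big[E(2\delta+\sigma')+(2\epsilon+1)\gamma\tau\big]\psi\Big\}dx=0 .
\]
In the Jacobi case, note that $(\delta-\epsilon\sigma')\psi_k=(k-\epsilon)(1-x)\psi_k$.

Term by term integration shows that $\int_I\psi_ky\,dx=G_{N,\epsilon}(k)f(k)$, where $f$ is a polynomial of degree at most $2N$. In the Gaussian case we use here that $y$ is even. In terms of $f$, the identity above reads, in the three cases,
\begin{gather*}
(k+1+\epsilon)f(k+1)-kf(k-1)=Ef(k),\\[3pt]
(k+1+\epsilon)(k+1+\alpha)f(k+1)-(k-\epsilon)(k-\alpha)f(k-1)=(2k+1)(E+\alpha)f(k),\\[3pt]
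\begin{split}
(k+1+\epsilon)(k+1+\alpha_2)(\Lambda-k-1)f(k+1)-(k-\epsilon)(k-\alpha_2)(\Lambda+k)f(k-1)\\
=(2k+1)\big[E+\alpha_2\gamma-(k-\epsilon)(k+1+\epsilon)\big]f(k).
\end{split}
\end{gather*}
These are the difference equations \cite[(9.7.5), (9.3.6), (9.1.6)]{KLS} of the polynomials $f_{N,\epsilon}$. Let $k_0=0$ in the Gaussian case and $k_0=\epsilon$ otherwise. The coefficient of $f(k-1)$ vanishes at $k_0$, and that of $f(k+1)$ is nonzero at $k_0,\dots,k_0+2N-1$. So a polynomial solution of degree at most $2N$ is determined by its value at $k_0$. Since $f_{N,\epsilon}\ne0$ and the integral is positive for real $k$, we get $f=Cf_{N,\epsilon}$ with $C\neq0$.

The symmetries are those of the polynomials in \eqref{eq:Gf} under $t\to-t$. In the Gaussian and Laguerre cases the parameters are positive, so orthogonality shows that the zeros in $t$ are real and simple.

In the Jacobi case, call the Wilson parameters $a,b,c,d$, in the order of \eqref{eq:Gf}. Their sum is $S=1-\alpha_1-2N$. The three-term recurrence \cite[(9.1.4)]{KLS} has coefficients
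\begin{align*}
A_j&=\frac{(j+S-1)(j+a+b)(j+a+c)(j+a+d)}{(2j+S-1)(2j+S)},\\
C_j&=\frac{j(j+b+c-1)(j+b+d-1)(j+c+d-1)}{(2j+S-2)(2j+S-1)}.
\end{align*}
For $j\leq N-1$ the factors containing $S$ or $d$ are negative. Hence $A_j>0$ for $0\le j<N$ and $C_j>0$ for $0<j<N$. It follows that $W_N$ has $N$ real simple zeros in the variable $t^2$. A zero with $t^2\leq0$ would give a real zero $k\geq-1/2$ of a positive integral. So all zeros have $t^2>0$.
\end{proof}

\section{Fusion of eigenvalues}\label{sec:fusion1}

\subsection{A residue}
Let $a\geq1$ and $b\geq2$ be coprime, and put
\[
r=b-1,\qquad s=a+1,\qquad \mu_0(\vartheta)=s-1-\vartheta(r-1).
\]
At $\mu=\mu_0$, the factor in Lemma~\ref{lem:loop} ii) vanishes for the type $(s,r)$. Also $\mu_0(a/b)=2a/b$. For a type $(s',r')$ the factor is
\begin{equation}\label{eq:denoms}
s-s'+\vartheta(r'-r),\quad\text{which at $\vartheta=a/b$ equals}\quad \frac ab(r'+1)-(s'-1).
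\end{equation}
If $(s',r')<(s,r)$ and $s'\ge1$, this is nonzero at $\vartheta=a/b$, by coprimality. It is also nonzero for small $\vartheta\neq0$.

\begin{lem}\label{lem:res}
Let $\Omega_\mu(u)=|\Delta(u)|^{2\vartheta}\prod_{i=1}^r|u_i|^\mu u_i^{-s}$. Let $H$ be bounded, compactly supported and continuous at $0$. For small $\vartheta<0$,
\[
\lim_{\mu\downarrow\mu_0}(\mu-\mu_0)\int_{\R^r}\Omega_\mu H\,du=C(\vartheta)H(0).
\]
The function $C$ extends meromorphically to $\C$, and it is finite and nonzero at $a/b$.
\end{lem}
\begin{proof}
The function $\Omega_\mu$ is homogeneous of degree $r(\mu-\mu_0)-r$. On the unit sphere at most $r-1$ coordinates are small at once. The convergence condition for \eqref{eq:Sel} therefore shows that $\Omega_\mu$ is integrable on the sphere for $\mu$ near $\mu_0$. Polar coordinates give the limit, with $C(\vartheta)=r^{-1}\int_{S^{r-1}}\Omega_{\mu_0}$.

To evaluate $C$, take $A-B=s$ and $A+B=s-\mu_0+\varepsilon$ in \eqref{eq:Cauchy}. For large $|u_j|$,
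\[
(1+iu_j)^{-A}(1-iu_j)^{-B}\sim i^{-s}|u_j|^{\mu_0-\varepsilon}u_j^{-s},
\]
and the modulus of the left side is always at most $|u_j|^{-A-B}$. By polar coordinates and dominated convergence, $\varepsilon$ times the integral tends to $i^{-rs}C(\vartheta)$ as $\varepsilon\downarrow0$. Hence
\[
C(\vartheta)=i^{rs}(2\pi)^r\prod_{j=1}^{r-1}\Gamma(-j\vartheta)\prod_{j=0}^{r-1}\frac{\Gamma(1+(j+1)\vartheta)}{\Gamma(A-j\vartheta)\Gamma(B-j\vartheta)\Gamma(1+\vartheta)},
\]
with $A,B$ taken at $\varepsilon=0$. At $\vartheta=a/b$ we have $A=s-\vartheta$ and $B=-\vartheta$. Since $ja/b\notin\Z$ for $1\leq j\leq r$, every factor is finite and nonzero.
\end{proof}

\subsection{The one-point density}

\begin{prop}\label{prop:step1}
Let $\beta=2p/q$ and $n\geq q$, and put $d_1=(p+1)(q-1)$. There is $\DD_1\in\fD_{d_1}$ such that, as distributions on $I$,
\[
\DD_1(\sigma\rho_n)=\sigma^{pq}\,w^p\,Z_{n-q,\,2p}.
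\]
\end{prop}
\begin{proof}
For $q=1$ this is the definition of $\rho_n$. Let $q\geq2$ and $(a,b)=(p,q)$, so that $rs=d_1$. Use \eqref{eq:bracket} with $M=n-1$ and $\omega=w_\beta$. We keep $\omega$ fixed and let $\vartheta$ and $\mu$ vary. Let $\nu=(s,\dots,s,0,\dots,0)$, with $r$ entries equal to $s$.

Apply Lemma~\ref{lem:loop} ii) to $\nu$, and then repeatedly to the resulting terms, until all entries are $0$ or $1$. By \eqref{eq:tower}, $K_j\in\fD_jK_0$. We obtain
\begin{equation}\label{eq:red}
(\mu-\mu_0)\,\sigma^{d_1}\langle u^{-\nu}\rangle=\DD(\vartheta,\mu)\langle1\rangle,\qquad\DD(\vartheta,\mu)\in\fD_{d_1}.
\end{equation}
The coefficients of $\DD$ are rational in $(\vartheta,\mu)$. By \eqref{eq:denoms}, they are regular at $(\vartheta,\mu_0(\vartheta))$ for small $\vartheta<0$ and for $\vartheta=p/q$.

We check that \eqref{eq:red} holds for small $|\vartheta|$ and $\mu>s-1+|\vartheta|(r-1)$. Consider one of the integrals involved. The variables that stay away from $x$, or whose entry is less than $s$, can be integrated out by H\"older's inequality. The result is bounded and continuous in the other variables, in $\mu$ and locally in $x$. At most $r$ variables remain, and their integral converges by the condition for \eqref{eq:Sel}. So \eqref{eq:red} extends to this region by analyticity.

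Fix a small $\vartheta<0$ and let $\mu\downarrow\mu_0$. By the same splitting, the pole of $\langle u^{-\nu}\rangle$ comes only from a neighbourhood of $u_1=\dots=u_r=0$. Lemma~\ref{lem:res} gives
\[
\DD(\vartheta,\mu_0)\langle1\rangle=C(\vartheta)\,\sigma^{d_1}w_\beta^{\,r}\int_{I^{n-q}}|\Delta(y)|^{2\vartheta}\prod_j|x-y_j|^{\mu_0+2\vartheta r}w_\beta(y_j)\,dy .
\]
Both integrals are analytic in $\vartheta$ near $[0,p/q]$, because their exponents $\mu_0$ and $\mu_0+2\vartheta r$ are positive there. So the identity persists at $\vartheta=p/q$. At that point $\mu_0=\beta$, $\mu_0+2\vartheta r=2p$ and $C\neq0$. Moreover $\rho_n$ is a positive multiple of $w_\beta\langle1\rangle$, and the last integral is a positive multiple of $Z_{n-q,2p}$. Conjugate by $\sigma w_\beta$ and note that $\sigma^{d_1+1}w_\beta^q=\sigma^{pq}w^p$.
\end{proof}

\subsection{A general test function}

\begin{lem}\label{lem:cluster}
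Let $p\geq2$ and $q$ be coprime, and put $\epsilon=q/p$. There is a noncommutative polynomial $\mathcal C$ in the operators $\partial_i$ and $\partial_{ij}$ such that
\[
\int_{\R}f(t,\dots,t)\,dt=\int_{\R^p}|\Delta(y)|^{2\epsilon}\,\mathcal Cf\,dy
\]
for all compactly supported $f$ with sufficiently many continuous derivatives.
\end{lem}
\begin{proof}
Take $(a,b)=(q,p)$, $M=r$ and $\omega=1$. Let $h$ be a test function on $\R^r$, and let $\nu$ have nonnegative entries and type $(s',r')$, with $\nu_1=s'\geq1$. Apply \eqref{eq:ibp} to $G=u_1u^{-\nu}h$, using
\[
\partial_{1j}(Ph)=h\,\partial_{1j}P+P|_{y_1\leftrightarrow y_j}\,\partial_{1j}h .
\]
As in Lemma~\ref{lem:loop} ii), this expresses $(\mu-s'+1+\vartheta(r'-1))\langle u^{-\nu}h\rangle$ through terms $\langle u^{-\nu'}h'\rangle$ of smaller type. Here $h'$ is $h$, $\partial_1h$ or $\partial_{1j}h$.

Start from $\nu=(s,\dots,s)$ and iterate until $\nu'=0$. Take the residue and continue in $\vartheta$ to $\epsilon$, as in the previous proof. This gives $h(x,\dots,x)=\langle\mathcal Ch\rangle$ at $\vartheta=\epsilon$ and $\mu=2\epsilon$. Finally, put $h=f(\cdot\,,x)$ and integrate over $x$.
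\end{proof}

\section{Fusion in the dual integral}\label{sec:fusion2}

In this section $\beta=2p/q$, and
\[
m=2p,\quad\epsilon=q/p,\quad\ell=pq,\quad d=(p-1)(q+1),\quad g=\tfrac12(p-1)(q-1).
\]
Since $p$ and $q$ are coprime, $d/2$ and $g$ are integers.

\begin{prop}\label{prop:step2}
Let $N\geq0$ be an integer and $N'=pN+d/2$. Let $Z'$ be the polynomial $Z_{N',2}$ of the ensemble with Dyson index $2/\ell$ and with $w^p$ in place of $w$. Then there is $\DD_2\in\fD_d$ with $\DD_2Z_{N,m}=Z'$.
\end{prop}

For $p=1$ there is nothing to prove, so let $p\geq2$. Write
\[
\LL=\LL_m(\epsilon,\tau,N),\qquad\LL'=\LL_2(\ell,p\tau,N').
\]
We construct an operator that takes solutions of $\LL$ to solutions of $\LL'$. We first do so for parameters at which the solutions are convergent integrals, and then show that it is regular at the parameters we need.

\subsection{Construction of the operator}
Regard $N$ and the coefficients of $\sigma=\sigma_0+\sigma_1x-\kappa x^2$ and $\tau=\tau_0-\gamma x$ as six independent parameters. Let $\RR$ be their polynomial ring, with the irreducible polynomials
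\begin{equation}\label{eq:factors}
N+c,\quad\gamma+\kappa(N+c),\quad\gamma+\kappa(2N+c),\quad\Res\big(\tau+(N+c)\sigma'\big)\qquad(c\in\Q)
\end{equation}
inverted. Here $\Res(l_0+l_1x)=\sigma_0l_1^2-\sigma_1l_0l_1-\kappa l_0^2$ is the resultant with $\sigma$. In the three classical cases, the last polynomial equals $1$, $\alpha+N+c$ and $(\alpha_1+N+c)(\alpha_2+N+c)$. So \emph{the factors \eqref{eq:factors} with $c>0$ do not vanish in the classical cases when $N\geq0$}.

If $\sigma$ has distinct roots $x_0,x_1$, the weight defined by \eqref{eq:eta} is
\[
\omega(y)=|y-x_0|^{A-1}|y-x_1|^{B-1},\qquad A=-\frac{\tau(x_0)}{\sigma'(x_0)}-N-\epsilon(m-1),
\]
and $B$ is given by the same formula at $x_1$. We put
\[
D=A+B+\epsilon(m-1)=-\gamma/\kappa-2N-\epsilon(m-1).
\]
Let $\mathcal O$ be the open set of real parameters with $\kappa>0$, $x_0<x_1$ real, and $A,B,N$ large. It is Zariski dense.

The points $x_0,x_1,x$ cut out two bounded intervals. Let $\zeta(y)$ be a constant on each of them and zero elsewhere. Put
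\[
\Phi(y)=\zeta(y)\,\omega(y)|x-y|^N,\qquad\Theta(y)=\sigma(y)(x-y),
\]
and
\[
J=\int_{\R^m}|\Delta(y)|^{2\epsilon}\prod_i\Phi(y_i)\,dy,\qquad
J'=\int_{\R^2}(t_1-t_2)^{2\ell}\prod_{i=1}^2\Phi(t_i)^p\,\Theta(t_i)^{d/2}\,dt .
\]
The jump of $\zeta$ produces no boundary terms, since $A,B,N$ are large. So Lemma~\ref{lem:V} i) gives $\LL J=0$. It also gives $\LL'J'=0$, because $p\eta+\frac d2\sigma'=-p\tau-(N'+1+\ell)\sigma'$. The parameters of $J'$ are
\begin{equation}\label{eq:primed}
A'=pA+g,\qquad B'=pB+g,\qquad N'+1=p(N+1)+g .
\end{equation}

\begin{lem}\label{lem:exist}
Let $\RR_x=\RR[x,1/\sigma(x)]$. There is an operator $\DD_0=\sum_{l=0}^mb_l(x)\delta^l$, with $b_l\in\RR_x$, such that $\DD_0J=J'$ for all $\zeta$ and generic parameters in $\mathcal O$.
\end{lem}
\begin{proof}
Call an integral \emph{admissible} if it equals $\DD J$ for an operator $\DD$ of this form that does not depend on $\zeta$. Consider the integral obtained by inserting a polynomial in the $y_i$ into $J$. It is admissible by Lemma~\ref{lem:loop} iii) and i), since the denominators that occur are multiples of $\gamma+\kappa(N+c)$, $N+c$ and $\sigma(x)$.

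Let $\mathcal N$ be the set of $h\in\RR_x[t_1,t_2]$ for which $\int h\,\Phi(t_1)^p\Phi(t_2)^p\,dt$ is admissible. It suffices to show that $\mathcal N$ contains every $h$.

Put $\Pi=\prod_{i\leq p<j}(y_i-y_j)$ and let $L$ be large and even. Apply Lemma~\ref{lem:cluster}, in each of the groups $y_1,\dots,y_p$ and $y_{p+1},\dots,y_m$, to
\[
f=h(y_1,y_{p+1})\,|\Pi|^{2\epsilon}\,\Pi^L\prod_{i=1}^m\Phi(y_i)\Theta(y_i)^L .
\]
All factors except $h$ are symmetric in each group, so they commute with the divided differences. Each derivative costs at most one power of $\Pi$ and of $\Theta$. The result is therefore a polynomial inserted into $J$. Hence $\mathcal N$ contains the ideal generated by $(t_1-t_2)^a\Theta(t_1)^b\Theta(t_2)^{b'}$ for some $a,b,b'$.

The set $\mathcal N$ also contains the exact terms $\Phi(t_1)^{-p}\partial_{t_1}\big(\Theta(t_1)\Phi(t_1)^ph\big)$, and likewise in $t_2$. Take for $h$ a multiple of the generator above. This shows that $a$ can be lowered by one at the cost of raising $b$ by one. So we may assume $a=0$.

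Next, modulo $\Theta(t_1)^b\Theta(t_2)^{b'}$,
\[
\Phi(t_1)^{-p}\partial_{t_1}\big(\Theta(t_1)^b\Theta(t_2)^{b'}\Phi(t_1)^ph\big)\equiv\Theta(t_1)^{b-1}\Theta(t_2)^{b'}\,Y(t_1)\,h,
\]
where $Y(t)=(x-t)(b\sigma'+p\eta)(t)-(b+pN)\sigma(t)$. Modulo $x-t$, $Y$ is the unit $-(b+pN)\sigma(x)$. Modulo $\sigma(t)$, the factor $x-t$ is invertible because $\sigma(x)$ is, and $b\sigma'+p\eta$ is invertible because its resultant is one of \eqref{eq:factors}, up to a constant. So $Y$ is invertible modulo $\Theta$, and $b$ can be lowered by one. The same holds for $b'$, and we reach $b=b'=0$.
\end{proof}

\subsection{Order and degree}
Expand $J$ and $J'$ in the two values of $\zeta$. Let $J_j$ be the integral with $j$ variables in the first interval and $m-j$ in the second, and define $J'_i$ similarly. Since $J'$ involves only $\zeta^p$, we have
\begin{equation}\label{eq:chambers}
\DD_0J_{pi}=\text{const}\cdot J_i'\quad(i=0,1,2),\qquad\DD_0J_j=0\quad(p\nmid j),
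\end{equation}
with nonzero constants that depend only on $p,q,i$.

Suppose $x_0<x<x_1$, and let the first interval be $(x_0,x)$. Rescaling its $j$ variables shows that, as $x\downarrow x_0$,
\begin{equation}\label{eq:at0}
J_j\sim C_j\,\Sel_j(A,N+1;\epsilon)\,\Sel_{m-j}(A+N+2\epsilon j,B;\epsilon)\,(x-x_0)^{e_j},
\end{equation}
where $e_j=j(A+N)+\epsilon j(j-1)$ and $C_j$ is a constant times a power of $x_1-x_0$.

Suppose instead $x>x_1$, and let the first interval be $(x_1,x)$. As $x\to\infty$, $J_j$ is asymptotic to a positive multiple of $x^{\hat e_j}$, where
\[
\hat e_j=mN+j\big(A+B-1+\epsilon(2m-j-1)\big).
\]
By \eqref{eq:primed}, the corresponding exponents for $J'_i$ are
\begin{equation}\label{eq:match}
e_i'=e_{pi},\qquad\hat e_i'=\hat e_{pi}+d .
\end{equation}
The $e_j$ are distinct, and so are the $\hat e_j$. Thus the $J_j$ form a basis of solutions of $\LL$. Since $\LL$ is Fuchsian, their asymptotics may be differentiated.

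If some $b_l$ had a pole at $x_0$, the most singular part of $\DD_0$ would multiply $(x-x_0)^e$ by a nonzero polynomial in $e$ of degree at most $m$. By \eqref{eq:chambers} and \eqref{eq:match}, this polynomial would vanish at the $m+1$ points $e_j$, which is impossible. By symmetry there is no pole at $x_1$. The same argument at infinity, with the $\hat e_j$, gives $\deg b_l+l\leq d$. These conclusions hold on a dense subset of $\mathcal O$, and hence identically. By Gauss's lemma, $b_l\in\RR[x]$. So $\DD_0\in\fD_d$, with coefficients in $\RR$.

Now divide $\LL'\DD_0$ on the right by $\LL$. The remainder has order at most $m$ and annihilates $J_0,\dots,J_m$, so it is zero. Therefore
\begin{equation}\label{eq:inter}
\LL'\DD_0=\mathcal E\LL
\end{equation}
for an operator $\mathcal E$ with coefficients in $\RR[x]$.

\subsection{Normalisation}
Define $\lambda\in\RR$ by $\DD_0x^{mN}=\lambda x^{mN+d}+\text{lower powers}$. Put
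\[
\phi(z)=\frac{p^{-pz}\,\Gamma(pz+g)}{\prod_{j=0}^{p-1}\Gamma(z+j\epsilon)} .
\]
The numbers $(g+j)/p$ and $j\epsilon$, for $0\leq j<p$, agree modulo $1$ up to order and have the same sum. By Gauss's multiplication formula, $\phi$ is a rational function of degree zero with rational zeros and poles. Moreover,
\begin{equation}\label{eq:phi}
\text{$\phi$ has no real zero or pole with $z>0$ or $z\leq-\epsilon(p-1)$.}
\end{equation}
This is clear for $z>0$. In the other range, the numerator and the denominator each have a simple pole if $pz\in\Z$, and no pole otherwise.

Compare the leading terms of $\DD_0J_0=J_0'$ as $x\to\infty$, using \eqref{eq:Sel} and the identity $A'+B'+\ell=pD+g-d/2$. The powers of $x_1-x_0$ cancel, and we find
\begin{equation}\label{eq:lambda}
\lambda=\text{const}\cdot\frac{\phi(A)\phi(A+q)\,\phi(B)\phi(B+q)}{\phi(D)\phi(D+q)}\prod_{i=1}^{d/2}\kappa^2(pD+g-i)(pD+g+\ell-i),
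\end{equation}
with a nonzero constant. For $c\in\Q$, the quantity $-\kappa(D+c)$ is one of the factors \eqref{eq:factors}. The product $(A+c)(B+c)$ is one of the resultants in \eqref{eq:factors}, times a factor independent of $c$. Since $\phi$ has degree zero, $\lambda$ is a unit of $\RR$. We set $\DD_2=\DD_0/\lambda$.

\begin{lem}\label{lem:poles}
No factor \eqref{eq:factors} with $c\leq0$ divides the reduced denominator of a coefficient of $\DD_2$.
\end{lem}
\begin{proof}
Suppose that such a factor $h$ does. Multiply $\DD_2$ by the least power of $h$ that removes the pole, and restrict to a generic point of $\{h=0\}$. We get an operator $\DD^\circ\neq0$ of order at most $m$. By \eqref{eq:inter}, it maps solutions of $\LL$ to solutions of $\LL'$.

At this point $\kappa\neq0$, $x_0\neq x_1$ and $A+N\notin\Q$. So the exponents $e_j$ are distinct modulo $\Z$. Write
\[
\DD^\circ(x-x_0)^e=\chi(e)(x-x_0)^{e+P}+\cdots,
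\]
where $P\in\Z$ and $\chi\neq0$ has degree at most $m$. Then $\chi(e_j)\neq0$ for some $j$, and $e_j+P$ must be an exponent of $\LL'$. By \eqref{eq:match}, $j=pi$ and $P=0$. It follows that the coefficient $\lambda_i$ in
\[
\DD_2(x-x_0)^{e_{pi}}=\lambda_i(x-x_0)^{e_{pi}}+\cdots
\]
has a pole along $h=0$.

On the other hand, \eqref{eq:chambers} and \eqref{eq:at0} express $\lambda\lambda_i$ as a ratio of Selberg integrals. By \eqref{eq:Sel} and \eqref{eq:primed}, it is a product of terms of three kinds:
\begin{itemize}
\item constants, exponentials, and powers of $\kappa$ and $x_1-x_0$;
\item a meromorphic function of $A+N$;
\item factors $\phi(z)^{\pm1}$ and $\phi(z+q)^{\pm1}$, with $z\in\{A,B,N+1,D+N\}$.
\end{itemize}
On $\{h=0\}$ exactly one of $N+1$, $D+N$, $D$, $A$, $B$ is locally constant. Since $c\leq0$, either $N+1\geq1$, or the constant quantity $z$ satisfies $z=c-\epsilon(m-1)$. In the second case $z+q\leq-\epsilon(p-1)$. By \eqref{eq:phi}, all the factors $\phi$ are finite and nonzero. The linear factors in \eqref{eq:lambda} are negative when $D\leq-\epsilon(m-1)$. So $\lambda_i$ has no pole along $h=0$, a contradiction.
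\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step2}]
By Lemma~\ref{lem:poles}, $\DD_2$ can be specialised to each classical case, for every integer $N\geq0$. By \eqref{eq:inter} and Lemma~\ref{lem:V} ii), $\DD_2Z_{N,m}$ is a polynomial solution of $\LL'$. By our normalisation it is monic, of degree $mN+d=2N'$. After rescaling $x$, the weight $w^p$ is a classical weight with parameters $p\alpha,p\alpha_1,p\alpha_2$. So Lemma~\ref{lem:unique} gives $\DD_2Z_{N,m}=Z'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:end}
Apply Proposition~\ref{prop:step2} with $n-q$ eigenvalues. Then $N'=p(n-q)+d/2$ is the integer called $N$ in the theorem. Conjugate $\DD_2$ by $\sigma^\ell w^p$ and compose it with $\DD_1$. Since $d_1+d=2\ell-2$, we obtain
\begin{equation}\label{eq:final}
\DD(\sigma\rho_n)=\sigma^\ell w^pZ',\qquad\DD\in\fD_{2\ell-2}.
\end{equation}

Let $\psi=|x|^{2k}$ in the Gaussian case and $\psi=x^{k-\ell+1}(1-x)^\kappa$ otherwise, with $\re k$ large. Test \eqref{eq:final} against $\psi/\sigma$. To justify this, insert cutoff functions that tend to $1$ and whose $\delta$-derivatives are uniformly bounded and tend to $0$, and use dominated convergence. We get
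\[
\int_I\rho_n\,\DD^\dagger\psi\,dx=\int_I\psi\,\sigma^{\ell-1}w^pZ'\,dx,
\]
where $\dagger$ reverses products, fixes $x$ and sends $\delta$ to $-\delta$.

In the Laguerre and Jacobi cases, $x$ and $\delta$ map $x^j(1-x)^\kappa$ to combinations of $x^j(1-x)^\kappa$ and $x^{j+1}(1-x)^\kappa$, with coefficients of degree at most one in $j$. So the left side has the form of the sum in \eqref{eq:main}. In the Gaussian case, $\DD^\dagger\psi$ is a combination of the $x^j|x|^{2k}$ with $|j|\leq2\ell-2$. The odd $j$ integrate to zero, and we reach the same form.

The right side is the integral of Theorem~\ref{thm:second}, with $\epsilon=\ell$ and weight $w^p$. Rescaling $x$ in the Gaussian and Laguerre cases produces the factor $p^{-k}$. Absorbing the nonzero constant into the $c_j$ gives \eqref{eq:main}. The symmetry and the zeros follow from Theorem~\ref{thm:second}. \qed

\begin{rmk}
For the Gaussian ensemble with $\beta=2/3$, only the first fusion is needed. The reduction of $\langle u_1^{-2}u_2^{-2}\rangle$ gives, up to a constant,
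\[
\DD=81\partial_x^4-45Y\partial_x^2-9x\partial_x+4Y^2-27,\qquad Y=x^2-4(n-1).
\]
This yields \eqref{eq:example}, where the constant is fixed by setting $k=0$.
\end{rmk}

\section{Irrational $\beta$}\label{sec:irr}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
In \eqref{eq:bracket} take $M=n-1$, $\vartheta=\theta$, $\mu=2\theta$ and $\omega=w_\beta$. Then $\rho_n$ is proportional to $w_\beta K_0$, and \eqref{eq:tower} becomes
\begin{equation}\label{eq:gauss}
K_r'=\theta\big[(M-r)(r+2)K_{r+1}-rxK_r+rK_{r-1}\big],\qquad0\leq r\leq M .
\end{equation}
Write this as $K'=\mathsf A(x)K$. The leading part of $\mathsf A$ is diagonal, with distinct entries. Diagonalising to second order at infinity gives the formal solutions
\[
e^{-r\theta x^2/2}\,x^{\nu_r}\big(\mathbf e_r+O(1/x)\big),\qquad\nu_r=\theta(r+1)(2M-3r),
\]
where $\mathbf e_0,\dots,\mathbf e_M$ is the standard basis.

We claim that \eqref{eq:gauss} is irreducible over $\C(x)$. Let $U\subset\C(x)^n$ be a nonzero subspace stable under $d/dx-\mathsf A$. Let $\varpi$ be a generator of its top exterior power with coprime polynomial coordinates. Then $(d/dx-\mathsf A)\varpi=\varphi\varpi$, and $\varphi$ is a polynomial because $\varpi$ has no zeros.

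Over $\C((1/x))$ the system is a direct sum of $n$ pairwise non-isomorphic systems of rank one. So $e^{-\int\varphi}\varpi$ is a multiple of the wedge product of the formal solutions with $r$ in some set $S$. Hence $\deg\varpi=\sum_{r\in S}\nu_r\in\theta\Z$. As $\theta$ is irrational, $\varpi$ is constant, and $U$ is spanned by the $\mathbf e_r$ with $r\in S$. The entries of $\mathsf A$ next to the diagonal are all nonzero, so $U=\C(x)^n$. This proves the claim.

Consequently $w_\beta K_0,\dots,w_\beta K_M$ span a simple differential module of rank $n$ over $\C(x)$. The sum $\sum_jc_j(k)Q_{k+j}$ equals $\int_0^\infty x^{2k}F(x)\,dx$ for an element $F$ of this module. If it also equals $a^k\Gamma(k+b)f(k)$ with $f\neq0$, Mellin inversion shows that $F$ is $x^{2b-1}e^{-x^2/a}$ times a nonzero polynomial. Then $F$ spans a submodule of rank one, which is impossible for $n\geq2$.
\end{proof}

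\end{document}
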